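\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bt}{\bar t}
\newcommand{\UM}{\Z_M^\times}

\title{On finiteness of the group generated by modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coste and Gannon asked whether Galois symmetry forces the matrices $S$ and $T$
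to generate a finite group, and whether it forces the congruence property.
We show that for axiomatic modular data both answers are negative. We also
determine how far finiteness can fail. For all modular data, with or without
Galois symmetry, the normal closure of $T^6$ is finite and a principal
congruence subgroup has nilpotent image. Hence $\langle S,T\rangle$ is finite
or virtually $\Z^2$, and it is finite unless $6$ divides the order of $T$.
\end{abstract}

\maketitle

\section{Introduction}

Modular data occur in conformal field theory, in the representation theory of
affine Lie algebras and finite groups, and in algebraic combinatorics \cite{Ga}.
They consist of a symmetric unitary matrix $S$ and a diagonal matrix $T$ of finite
order $N$. The two matrices define a representation $\rho$ of $\SL(2,\Z)$,
and the Verlinde formula applied to $S$ yields non-negative integers. Knowledge
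of the group $\langle S,T\rangle$ is a basic tool in their classification. For
example, Eholzer's classification \cite{Eh} starts from the assumption that
$\ker\rho$ is a congruence subgroup.

The Galois group of the field generated by $S$ acts on the rows of $S$ by signed
permutations $G_a$ \cite{BG,CG1}. One says that \emph{Galois symmetry} holds if
$G_aTG_a^{-1}=T^{a^2}$ for all $a$. Coste and Gannon \cite[Theorem 2]{CG2}
proved that Galois symmetry implies the congruence property when $6\nmid N$. For
general $N$ they needed one more commutation relation, and in \cite[\S2.6]{CG2} they
raised the following questions.
\begin{enumerate}
\item Without that relation, do $S$ and $T$ at least generate a finite group?
\item Does Galois symmetry alone imply the congruence property?
\end{enumerate}
These were asked in the setting of rational conformal field theory. There Bantay
\cite{Ba} later derived the congruence property from permutation orbifolds. For modular
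categories the congruence property and Galois symmetry are theorems of Ng and
Schauenburg \cite{NS} and of Dong, Lin and Ng \cite{DLN}. All of these arguments use
more structure than the two matrices. For modular data as axiomatized in \cite{Ga},
the questions have to our knowledge remained open. Cuntz \cite{Cu} found
rational $S$-matrices that generate an infinite group together with a suitable $T$, but
in those examples $T$ itself has infinite order.

In this paper we settle the finiteness problem for modular data. Our main result
does not assume Galois symmetry.

\begin{thmA}
Let $(S,T)$ be modular data, and let $M$ be a multiple of $24$ such that the entries
of $S$ and $T$ lie in $\Q(\zeta_M)$. Then:
\begin{enumerate}
\item the normal closure of $T^6$ in $\langle S,T\rangle$ is finite;
\item the group $\rho(\Gamma(M))$ is nilpotent.
\end{enumerate}
This remains true if the Verlinde coefficients are only assumed to be rational.
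\end{thmA}

It follows that $\langle S,T\rangle$ is finite if $6\nmid N$. If it is infinite, then
modulo a finite normal subgroup it is the Euclidean triangle group $(2,3,6)$.
Moreover, the only non-abelian composition factors of its finite quotients are groups
$\PSL(2,p)$ (Corollary \ref{c:main}). The Euclidean alternative does occur, and it
answers both questions in the negative.

\begin{thmB}
There exist modular data $(S,T)$, with non-negative integer Verlinde coefficients and
integer quantum dimensions, such that Galois symmetry holds and
$\langle S,T\rangle$ is infinite.
\end{thmB}

The paper is organized as follows. Section \ref{s:data} recalls modular data and some
facts about $\SL(2,\Z)$. In Section \ref{s:systems} we study the group-theoretic
consequences of the Galois conjugates of the relation $(ST)^3=S^2$. Coste and
Gannon observed that these produce further $T$-matrices for the same $S$
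\cite[Eq.~(9)]{CG2}. Our main observation is that two such $T$-matrices give rise to two
normal subgroups which commute with each other (Lemma \ref{l:split}). In Section
\ref{s:appl} we use this to reduce Theorem A to a short list of values of $N$, which we
treat one at a time. We then construct the data of Theorem B.

\section{Modular Data}\label{s:data}

We write $\Z_M=\Z/M\Z$ and $\zeta_M=e^{2\pi i/M}$.

\subsection{The Modular Group}\label{ss:gamma}
The group $\Gamma=\SL(2,\Z)$ is generated by
\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
with defining relations $\fs^4=1$ and $(\fs\ft)^3=\fs^2$. Let $\Gamma(n)$ be the
principal congruence subgroup of level $n$, and let $\Delta\subset\Gamma(2)$ be the
normal closure of $\ft^6$ in $\Gamma$. Recall that $\Gamma(2)$ is generated by $-1$,
$\ft^2$ and $\fs\ft^2\fs^{-1}$, and that $\Gamma(12)\subset[\Gamma,\Gamma]$.

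Consider the quotient $E_N=\langle s,t\mid s^2=(st)^3=t^N=1\rangle$ of $\Gamma$. We
use three classical facts.
\begin{enumerate}
\item For $N\le5$ we have $E_N=\SL(2,\Z_N)/\{\pm1\}$ \cite{CM}.
\item The group $E_6$ is the plane crystallographic group $\Z^2\rtimes\Z_6$, and its
commutator subgroup is $\Z^2$ \cite{CM}.
\item For an odd prime $p$, adding the relation $(t^2st^{(p+1)/2}s)^3=1$ to $E_p$
gives $\PSL(2,p)$ \cite{BM}.
\end{enumerate}

\subsection{Axioms and Galois Action}

\begin{defn}[\cite{Ga}]
Let $\Pi$ be a finite set with a distinguished element $0$. A pair $(S,T)$ of complex
$\Pi\times\Pi$ matrices is called \textbf{modular data} if:
\begin{enumerate}
\item $S$ is unitary and symmetric, and $S_{0X}>0$ for all $X\in\Pi$;
\item $T$ is diagonal and of finite order;
\item $(ST)^3=S^2$;
\item the Verlinde coefficients
$N_{XY}^W=\sum_{Z\in\Pi}S_{XZ}S_{YZ}\overline{S_{WZ}}/S_{0Z}$
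are non-negative integers.
\end{enumerate}
If the $N_{XY}^W$ are only required to be rational, we speak of \textbf{weak modular
data}. The numbers $S_{0X}/S_{00}$ are the \textbf{quantum dimensions}.
\end{defn}

The next theorem is due to de Boer and Goeree \cite{BG} and to Coste and Gannon
\cite{CG1}. See \cite[\S2.1]{CG2} for this formulation.

\begin{thm}\label{t:galois}
Let $(S,T)$ be weak modular data. The entries of $S$ and $T$ lie in some cyclotomic
field $\Q(\zeta_M)$. For $a\in\UM$, let $\sigma_a$ be the automorphism
$\zeta_M\mapsto\zeta_M^a$. There is a homomorphism $a\mapsto G_a$ from $\UM$ to the
signed permutation matrices such that
\[
\sigma_a(S)=G_aS=SG_a^{-1}.
\]
\end{thm}

Taking $a=-1$ gives $G_{-1}=S^{-2}$, so $S^4=1$. Thus $\fs\mapsto S$, $\ft\mapsto T$
defines a representation $\rho$ of $\Gamma$. We say that \textbf{Galois symmetry}
holds if $G_aTG_a^{-1}=T^{a^2}$ for all $a$.

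The following elementary example shows that ``nilpotent'' cannot be replaced by
``trivial'' in Theorem A, even when $6\nmid N$.

\begin{example}
For any root of unity $\lambda$, let
\[
S=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\\sqrt2&-\sqrt2&0\end{pmatrix},
\qquad T=\mathrm{diag}(\lambda,-\lambda,\lambda^{-2}).
\]
Here $S$ is the Ising matrix. Both matrices are monomial in the basis $(1,1,0)$,
$(1,-1,0)$, $(0,0,\sqrt2)$. In that basis one sees that $(ST)^3=S^2=1$ and that
$\rho(\Gamma(2))$ is diagonal. If $\lambda=\zeta_5$, then $\rho(\Gamma(2))$ is a
non-trivial abelian $5$-group. No group $\Gamma(2)/\Gamma(2n)$ has such a quotient,
so $\ker\rho$ is not a congruence subgroup.
\end{example}

\section{Arithmetic Relations in Modular Data}\label{s:systems}

From now on $M$ is a fixed multiple of $24$. For elements of order dividing $M$ we take
exponents in $\Z_M$.

\subsection{Galois Systems}
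Our induction passes to quotient groups, so we first isolate the relations that we need.

\begin{defn}
A \textbf{Galois system} is a group $\cG$ generated by elements $s$, $t$ and the image
of a homomorphism $\UM\to\cG$, $a\mapsto g_a$, such that:
\begin{enumerate}
\item $s^2=t^M=g_{-1}=1$, and $sg_as=g_a^{-1}$ for all $a$;
\item the elements $g_atg_a^{-1}$ commute with one another;
\item $(g_ast^a)^3=1$ for all $a$.
\end{enumerate}
Let $U$ be the finite abelian group generated by the elements in (ii), and let
$H=\{g_a\mid a\in\UM\}$. The \textbf{size} of the system is $|U|+|H|$.
\end{defn}

Every quotient of a Galois system is again one. By (i) and the case $a=1$ of (iii),
there is a homomorphism $\varphi:\Gamma\to\cG$ with $\varphi(\fs)=s$,
$\varphi(\ft)=t$ and $\varphi(-1)=1$. For $x\in\cG$ we write $\bar x=sxs$. Then
\begin{equation}\label{e:braid}
s=t\bt t=\bt t\bt,\qquad g_a\bar xg_a^{-1}=\overline{g_a^{-1}xg_a}.
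\end{equation}
The element $w=g_as=sg_a^{-1}$ has square $1$, so (iii) reads $wt^aw=t^{-a}wt^{-a}$.
Conjugating by $g_a^{-1}$, we get (cf.\ \cite[Eq.~(7)]{CG2})
\begin{equation}\label{e:weyl}
\bt^{\,a}=m_a^{-1}\,g_a^{-1}s\,m_a^{-1},\qquad\text{where } m_a=g_a^{-1}t^ag_a .
\end{equation}

\begin{lem}\label{l:system}
Let $(S,T)$ be weak modular data with entries in $\Q(\zeta_M)$. Then $S^2$ is central in
the group generated by $S$, $T$ and the $G_a$, and the quotient by
$\langle S^2\rangle$ is a Galois system.
\end{lem}

\begin{proof}
The matrix $S^2=(ST)^3=G_{-1}$ commutes with $S$, with $ST$ and with every $G_a$. Since
$M$ is even, $T^M=1$. The rest of (i) follows from Theorem \ref{t:galois}. The matrices
$G_aTG_a^{-1}$ are diagonal, which gives (ii). Applying $\sigma_a$ to $(ST)^3=S^2$ gives
$(G_aST^a)^3=S^2$, and hence (iii).
\end{proof}

\begin{defn}
Let $\varphi:\Gamma\to\cG$ be any group homomorphism with $\varphi(\ft)^M=1$. We say that
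$\cG$ is \textbf{almost congruence} if $\varphi(\Delta)$ is finite and
$\varphi(\Gamma(M))$ is nilpotent.
\end{defn}

\begin{lem}\label{l:lift}
The group $\cG$ is almost congruence in each of the following situations.
\begin{enumerate}
\item $\cG/K$ is almost congruence for a finite normal subgroup $K$ centralized by
$\varphi(\Gamma(M))$.
\item $\cG/K$ is almost congruence for a normal subgroup $K$ centralized by
$\varphi(\Gamma(2))$.
\item $\cG/K_1$ and $\cG/K_2$ are almost congruence for normal subgroups $K_1,K_2$ with
$[K_1,K_2]=1$ and $\varphi(\Gamma(2))\subset K_1K_2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) and (ii), the group $\varphi(\Gamma(M))$ is a central extension of a nilpotent
group, so it is nilpotent. In (i) it is clear that $D=\varphi(\Delta)$ is finite.

In (ii), $D\cap K$ is central and of finite index in $D$. By Schur's theorem, $[D,D]$ is
finite. The group $\varphi(\Gamma)$ is finitely generated and virtually nilpotent, so its
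subgroup $D$ is finitely generated. As $D$ is also generated by elements of finite order,
$D/[D,D]$ is finite. Hence $D$ is finite.

In (iii), let $K=K_1\cap K_2$. Then $\cG/K$ embeds in $\cG/K_1\times\cG/K_2$, and $K$ is
centralized by $K_1K_2$. So (ii) applies.
\end{proof}

\subsection{Commuting Normal Subgroups}

\begin{lem}\label{l:two}
Let $w,x,y$ be elements of a group with $w^2=(wx)^3=(wy)^3=1$ and $xy=yx$. Set
$z=wxy^{-1}w$. Then $z$ commutes with $xy$, and $xzx^{-1}=z^{-1}yx^{-1}$.
\end{lem}

\begin{proof}
The elements $wxw=x^{-1}wx^{-1}$ and $wy^{-1}w=ywy$ commute, and their product is $z$.
Multiplying them in the two possible orders gives
\[
z=x^{-1}z^{-1}y=yz^{-1}x^{-1}.
\]
Both assertions follow.
\end{proof}

Let $\cG$ be a Galois system. Let $[a]$ be the automorphism $x\mapsto g_a^{-1}xg_a$ of
$U$, and let $R$ be the commutative ring of endomorphisms of $U$ generated by the $[a]$.
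We write the action of $R$ exponentially. An element $r\in R$ is called
\textbf{admissible} if $(g_ast^{ra})^3=1$ for all $a\in\UM$.

\begin{lem}\label{l:adm}
The following elements are admissible:
\begin{enumerate}
\item $-r$, if $r$ is admissible;
\item $c^2[c]$, for every $c\in\UM$;
\item every $b\in\UM$ with $g_b=1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w^2=1$, then $wx^{-1}$ is conjugate to $(wx)^{-1}$. This proves (i). For (ii), note that
$g_c^{-1}(g_{ac^2}st^{ac^2})g_c=g_ast^{ac^2[c]}$. For (iii), note that
$g_ast^{ba}=g_{ab}st^{ab}$.
\end{proof}

\begin{lem}\label{l:split}
Let $r$ be admissible, and let $K_\pm$ be the subgroup generated by $U^{1\pm r}$ and
$\overline{U^{1\pm r}}$. Then $K_+$ and $K_-$ are normal in $\cG$. Moreover,
$[K_+,K_-]=1$ and $\varphi(\Gamma(2))\subset K_+K_-$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:two} to $w=g_as$, $x=t^a$ and $y=t^{ra}$. By \eqref{e:braid}, the
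element $z$ of that lemma is
\[
z_a=\overline{t^{a[a](1-r)}}.
\]
As $a$ runs over $\UM$, the $z_a$ generate $\overline{U^{1-r}}$. The lemma says that $z_a$
commutes with $t^{a(1+r)}$, hence with $t^{1+r}$, and that
\begin{equation}\label{e:za}
t^az_at^{-a}=z_a^{-1}t^{-a(1-r)}\in K_-.
\end{equation}

So $\overline{U^{1-r}}$ commutes with $t^{1+r}$. Since it is normalized by $H$, it commutes
with all of $U^{1+r}$. Conjugating by $s$, we see that $U^{1-r}$ commutes with
$\overline{U^{1+r}}$. As $U$ is abelian, $[K_+,K_-]=1$. The element $t^2=t^{1+r}t^{1-r}$
lies in $K_+K_-$, and so does $\bt^{\,2}$. Thus $\varphi(\Gamma(2))\subset K_+K_-$, and
$t^2$ normalizes $K_-$.

Every $a\in\UM$ is odd, so \eqref{e:za} now gives $tz_at^{-1}\in K_-$. Since $t$
centralizes $U$ and has finite order, it normalizes $K_-$. Clearly $s$ and $H$ normalize
$K_-$ as well. Hence $K_-$ is normal, and replacing $r$ by $-r$ shows the same for $K_+$.
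\end{proof}

\subsection{Cyclic Systems}
We call a Galois system \textbf{cyclic} if $t$ has order $N\ge3$ and
\[
g_atg_a^{-1}=t^{\chi(a)a^2}\qquad(a\in\UM)
\]
for some signs $\chi(a)=\pm1$. In that case $\chi$ is a character of $\UM$ with
$\chi(-1)=1$. Throughout this subsection $\cG$ is cyclic.

\begin{lem}\label{l:inv}
Suppose that $b^2\equiv1\pmod N$, $\chi(b)=-1$ and $g_b^2=1$. Then
\[
\bigl(t^{c(1+b)}\,\bt^{\,(1-b)/c}\bigr)^2=1\qquad\text{for all }c\in\ker\chi.
\]
\end{lem}

\begin{proof}
The element $g=g_b$ commutes with $s$ and inverts both $t$ and $\bt$. By \eqref{e:weyl},
we have $\bt^{\,b}=t^bgst^b$ and $\bt=t^{-1}st^{-1}$. Therefore
\[
\bt^{\,b}\,\bt=t^b\,\bt^{\,1-b}\,t\,g,\qquad
\bt\,\bt^{\,b}=t^{-1}\,\bt^{\,b-1}\,t^{-b}g .
\]
Equating the two gives the assertion for $c=1$.

In general, $s'=g_cs$, $t'=t^c$ and the same $g_a$ make $\cG$ into a cyclic Galois system
with the same $\chi$. If $\chi(c)=1$, then $s't's'=\bt^{\,1/c}$. Now apply the case already
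proved to this system.
\end{proof}

\begin{lem}\label{l:rule}
Let $x\in\Z_M$ and $y_1,\dots,y_k\in\ker\chi$. Suppose that each
$z_j=1-x(y_1+\dots+y_j)$ is a unit lying in $\ker\chi$. Set $y=y_1+\dots+y_k$ and
$z=z_k=1-xy$. Then
\begin{equation}\label{e:rule}
t^y\,\bt^{\,x}=\bt^{\,x/z}\,g_z\,t^{y/z}.
\end{equation}
\end{lem}

\begin{proof}
Suppose $k=1$, and put $a=1/y$ and $b=z/y$. Then $a,b\in\ker\chi$ and $x=a-b$. By
\eqref{e:weyl},
\[
\bt^{\,x}=\bigl(t^{-1/a}g_a^{-1}st^{-1/a}\bigr)\bigl(t^{1/b}sg_bt^{1/b}\bigr)
=t^{-y}g_a^{-1}\,\bt^{\,x/(ab)}g_b\,t^{y/z}.
\]
Since $g_a^{-1}\bt g_a=\bt^{\,a^2}$, this is \eqref{e:rule}.

Suppose $k>1$, and put $y'=y-y_k$ and $z'=z_{k-1}$. Use the induction hypothesis, and then
the case $k=1$ with $x/z'$ and $y_k$, for which $1-xy_k/z'=z/z'$. This gives
\[
t^y\,\bt^{\,x}=t^{y_k}\,\bt^{\,x/z'}g_{z'}t^{y'/z'}
=\bt^{\,x/z}g_{z/z'}\,t^{y_kz'/z}\,g_{z'}t^{y'/z'}
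=\bt^{\,x/z}g_z\,t^{(y_k+y'z)/(zz')}.
\]
Finally, $y_k+y'z=yz'$.
\end{proof}

Let $M_0$ be $8$ times the product of the odd primes dividing $M$.

\begin{lem}\label{l:deep}
The element $t^{M_0}$ lies in a finite normal subgroup of $\cG$ which is centralized by
$\varphi(\Gamma(M))$.
\end{lem}

\begin{proof}
Let $I=M_0\Z_M$. Every element of $1+I$ is the square of a unit, so it lies in $\ker\chi$.
Lemma \ref{l:rule} with all $y_j=1$ therefore gives \eqref{e:rule} for all $x\in I$ and
$y\in\Z_M$.

In $\SL(2,\Z_M)$, put
\[
u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad
v(x)=\begin{pmatrix}1&0\\-x&1\end{pmatrix},\quad
d(z)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},
\]
and let $L$ be the kernel of reduction modulo $M_0$. Each element of $L$ is uniquely of the
form $v(x)d(z)u(y)$ with $x,y\in I$ and $z\in1+I$. Define $\psi:L\to\cG$ by
\[
\psi\bigl(v(x)d(z)u(y)\bigr)=\bt^{\,x}g_zt^y .
\]
With $z'=1-x$, equation \eqref{e:rule} gives
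\[
t\,\bigl(\bt^{\,x}g_zt^y\bigr)\,t^{-1}=\bt^{\,x/z'}\,g_{z'z}\,t^{1/(z'z^2)+y-1},
\]
and the same identity holds for the matrices. Hence
$\psi(\ft k\ft^{-1})=t\psi(k)t^{-1}$ for all $k\in L$.

We claim that $\psi(hk)=\psi(h)\psi(k)$ for $h,k\in L$. It suffices to check this when $h$
is $v(x)$, $d(z)$ or $u(y)$. The first two cases are immediate. In the third,
\[
\psi(hk)=\psi(hkh^{-1})\,t^y=t^y\psi(k).
\]
So $\psi$ is a homomorphism. Checking on the same generators, we find that
$\psi(\fs k\fs^{-1})=s\psi(k)s$. Thus $\psi$ is $\Gamma$-equivariant.

It follows that the finite group $\psi(L)$ is normalized by $\varphi(\Gamma)$ and centralized
by $\varphi(\Gamma(M))$. It is generated by $t^{M_0}$, $\bt^{\,M_0}$ and the $g_z$ with
$z\in1+I$, so it is normalized by $H$ too.
\end{proof}

\section{Applications to the Finiteness Problem}\label{s:appl}

\subsection{The Structure of the Image}
We will prove:

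\begin{thm}\label{t:main}
Every Galois system is almost congruence.
\end{thm}

\begin{proof}
Otherwise there is a counterexample of minimal size. Lemma \ref{l:cases} lists the possible
orders of $t$ in such a system, and Propositions \ref{p:four}, \ref{p:pq} and \ref{p:p}
exclude all of them.
\end{proof}

Theorem A follows from Theorem \ref{t:main}, Lemma \ref{l:system} and Lemma
\ref{l:lift}(i) with $K=\langle S^2\rangle$.

Until the end of Proposition \ref{p:p}, let $\cG$ be a Galois system of minimal size that is
not almost congruence, and let $N$ be the order of $t$. The letters $p,q$ denote distinct odd
primes.

\begin{lem}\label{l:cases}
The system $\cG$ is cyclic, and the following hold.
\begin{enumerate}
\item If $\chi(a)a^2\equiv1\pmod N$, then $g_a=1$ and $a\equiv\pm1\pmod N$.
\item The character $\chi$ factors through $\Z_N^\times$.
\item If $b^2\equiv1$ and $b\not\equiv\pm1\pmod N$, then $b$ satisfies the hypotheses of
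Lemma \ref{l:inv}.
\item Either $N\in\{8,\,4p,\,pq,\,2pq\}$, or $N\in\{p,\,2p\}$ with $p\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N\le5$, then $\varphi(\Gamma(N))=1$. If $N=6$, then $\varphi(\Delta)=1$ and
$\varphi(\Gamma(12))$ is abelian (see \S\ref{ss:gamma}). Hence $N\ge7$.

Let $r$ be admissible. If $t^r\ne t^{\pm1}$, then both groups $K_\pm$ of Lemma
\ref{l:split} meet $U$ non-trivially. The systems $\cG/K_\pm$ then have smaller size, so they
are almost congruence, and Lemma \ref{l:lift}(iii) gives a contradiction. Therefore
\begin{equation}\label{e:pm}
t^r=t^{\pm1}\quad\text{for every admissible }r.
\end{equation}
Taking $r=c^2[c]$ shows that $\cG$ is cyclic.

(i) Here $g_a$ commutes with $t$. By \eqref{e:braid}, it also commutes with $\bt$ and with
$s$, so it is central. Minimality and Lemma \ref{l:lift}(ii) force $g_a=1$. Then $a$ is
admissible, and \eqref{e:pm} gives $a\equiv\pm1\pmod N$.

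(ii) and (iii). Suppose $b^2\equiv1\pmod N$. Applying (i) to $b^2$ gives $g_b^2=1$. If
$b\not\equiv\pm1$, then applying (i) to $b$ gives $\chi(b)=-1$. This proves (iii). If
$b\equiv1$ and $\chi(b)=-1$, then Lemma \ref{l:inv} gives $t^4=1$, which is false. This
proves (ii).

(iv) By minimality and Lemmas \ref{l:deep} and \ref{l:lift}(i), we have $N\mid M_0$. So
$N=2^ep_1\cdots p_k$ with $e\le3$ and distinct odd primes $p_i$. The square roots of $1$ in
$\Z_N^\times$ form a group of order $2^{k+\max(e-1,0)}$. By (iii), the kernel of $\chi$ on
this group is $\{\pm1\}$, so its order is at most $4$. Since $N\ge7$, the list follows.
\end{proof}

\begin{prop}\label{p:four}
$N$ is neither $8$ nor $4p$.
\end{prop}

\begin{proof}
The element $st$ has cube $1$, and conjugation by it cyclically permutes
\[
t_0=t,\qquad t_1=\bt,\qquad t_2=t^{-1}\bt t .
\]
Conjugation by $s$ interchanges $t_0$ and $t_1$. So every pair $(t_i,t_j)$ with $i\ne j$ is
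simultaneously conjugate to $(t,\bt)$. From \eqref{e:braid} we get
$\bt^{-1}t\bt=t\bt t^{-1}$ and $\bt^{\,2}=t^{-1}\bt^{-2}t^{-1}$, that is,
\begin{equation}\label{e:three}
st_2s=t^2t_2t^{-2},\qquad t_1^2t_0^2t_2^2=1 .
\end{equation}

Let $X=\langle t_0^4,t_1^4,t_2^4\rangle$. It suffices to show that $X$ is abelian and
normalized by $t^2$. Indeed, $X$ is then finite and normalized by $s$ and $st$, and
$\varphi(\Gamma)/X$ is a quotient of $E_4$. So $\varphi(\Gamma)$ is finite and
$\varphi(\Gamma(4))\subset X$ is abelian, contrary to the choice of $\cG$.

Suppose $N=8$. Lemma \ref{l:inv} with $b\equiv5\pmod8$ gives $(t^{-2}\bt^{\,4})^2=1$. Thus
the involution $t_j^4$ inverts $t_i^2$ for $i\ne j$. In particular $X$ is abelian, and
$t^2t_j^4t^{-2}=t_0^4t_j^4$ for $j=1,2$.

Suppose $N=4p$. Write $t_i^2=x_iy_i$, where $x_i$ and $y_i$ are powers of $t_i$ of orders
$p$ and $2$ respectively. Then $X=\langle x_0,x_1,x_2\rangle$. Lemma \ref{l:inv} with
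$b\equiv1\pmod p$ and $b\equiv-1\pmod4$ shows that $y_j$ inverts $x_i$ for $i\ne j$. So each
$y_j$ normalizes $X$, and therefore so does $t^2$. The second relation in \eqref{e:three}
becomes
\[
x_1x_0^{-1}x_2\cdot y_1y_0y_2=1 .
\]
The product $y_1y_0y_2$ commutes with every $x_i$. Hence $x_1x_0^{-1}x_2$ lies in the center
$Z(X)$. So does its conjugate $x_1x_0x_2^{-1}$ by $y_1$. In $X/Z(X)$ we thus have
\[
x_1^{-1}=x_0^{-1}x_2=x_0x_2^{-1}.
\]
This gives $x_0^2=x_2^2$ in $X/Z(X)$. Since $p$ is odd, $x_0=x_2$ and $x_1=1$ there. So
$X/Z(X)$ is cyclic, and $X$ is abelian.
\end{proof}

\begin{prop}\label{p:pq}
$N$ is neither $pq$ nor $2pq$.
\end{prop}

\begin{proof}
We may assume $p\ge5$. Choose $b,c\in\UM$ with
\[
b\equiv1,\ c\equiv4\pmod p,\qquad b\equiv-1,\ c\equiv1\pmod q.
\]
Then $c$ is a square modulo $N$, so $\chi(c)=1$. The elements $x=t^{1+b}$ and
$y=\bt^{\,1-b}$ have orders $p$ and $q$. Lemma \ref{l:inv} gives $(xy)^2=(x^4y)^2=1$, and so
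\[
yx^3y^{-1}=(yx^4y)(yxy)^{-1}=x^{-3}.
\]
Since $y$ has odd order, $x^6=1$. This is impossible for $p\ge5$.
\end{proof}

\begin{prop}\label{p:p}
$N$ is neither $p$ nor $2p$ with $p\ge5$.
\end{prop}

\begin{proof}
Regard $\chi$ as a character of $\Z_p^\times$. Since $\chi(-1)=1$, either $\chi$ is trivial,
or $p\equiv1\pmod4$ and $\chi$ is the Legendre symbol.

Suppose that $\chi$ is non-trivial and $p\equiv5\pmod8$. Choose $a\in\UM$ with
$a^2\equiv-1\pmod p$. Then $\chi(a)=-1$, so $\chi(a)a^2\equiv1\pmod N$. This contradicts
Lemma \ref{l:cases}(i). Hence $\chi$ is trivial or $p\equiv1\pmod8$. In both cases
$\chi(\pm2)=1$.

Suppose $N=p$, and choose $a\in\UM$ with $a\equiv2\pmod p$. Then $m_a=t^{(p+1)/2}$, and
\eqref{e:weyl} gives
\[
t^{(p+1)/2}st^2s=m_a\bt^{\,a}=g_a^{-1}(g_ast^{-a})g_a .
\]
The right side has cube $1$, because $-1$ is admissible. By the presentation of Behr and
Mennicke in \S\ref{ss:gamma}, $\varphi(\Gamma(p))=1$. This is a contradiction.

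Suppose $N=2p$. Write $\Z_M=\Z_{p^e}\times\Z_{M'}$ with $p\nmid M'$. Set $x=(-1,0)$ if $\chi$
is trivial, and $x=(-24,0)$ otherwise. We apply Lemma \ref{l:rule} with
\[
y_1=y_2=(1,1),\qquad y_3=(-2,1).
\]
The second components of $z_1,z_2,z_3$ equal $1$. Their first components are $2,3,1$ if $\chi$
is trivial, and $25,49,1$ otherwise. In the latter case $p\ge17$. So all $z_j$ are units in
$\ker\chi$. As $z_3=1$, the lemma says that $t^y$ commutes with $\bt^{\,x}$, where $y=(0,3)$.
In other words, $t^p$ commutes with $\bt^{\,2}$.

It follows that $K_1=\langle t^p,\bt^{\,p}\rangle$ and $K_2=\langle t^2,\bt^{\,2}\rangle$
commute. Their product contains $t$, $\bt$ and $s=t\bt t$, and each of them is normalized by
$H$. So both are normal in $\cG$. Both quotients have smaller size, and Lemma
\ref{l:lift}(iii) gives a contradiction.
\end{proof}

This completes the proofs of Theorem \ref{t:main} and Theorem A.

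\begin{cor}\label{c:main}
Let $(S,T)$ be weak modular data, and let $N$ be the order of $T$.
\begin{enumerate}
\item If $\langle S,T\rangle$ is infinite, then $6\mid N$, and $\langle S,T\rangle$ has a
finite normal subgroup with quotient $\Z^2\rtimes\Z_6$. In particular, it contains $\Z^2$ with
finite index.
\item Every non-abelian composition factor of a finite quotient of $\langle S,T\rangle$ is
$\PSL(2,p)$ for some prime $p\ge5$ dividing $N$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The normal subgroup $F=\rho(\Delta)\langle S^2\rangle$ is finite, and
$\langle S,T\rangle/F$ is a quotient of $E_d$ with $d=\gcd(6,N)$. If it is infinite, then
$d=6$. A non-trivial normal subgroup of $E_6$ contains a non-zero rotation-invariant subgroup
of $\Z^2$, so it has finite index. Hence $\langle S,T\rangle/F\cong E_6$. Since
$\langle S,T\rangle$ is finitely generated and linear, it is residually finite. So it has a
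subgroup of finite index that meets $F$ trivially, and the last assertion follows.

(ii) Modulo the nilpotent image of $\Gamma(M)$, any quotient of $\langle S,T\rangle$ is a
quotient of $\SL(2,\Z_M)=\prod_p\SL(2,\Z_{p^{e_p}})$ in which $\ft^N=1$. The factors with
$p\nmid N$ lie in the normal closure of $\ft^N$. The factor at $p$ is solvable if $p\le3$, and
otherwise its only non-abelian composition factor is $\PSL(2,p)$.
\end{proof}

\subsection{Modular Data with Infinite Image}
We now prove Theorem B. We first realize an infinite quotient of $E_6$ with a rational
$S$-matrix. We then glue it to the quantum double of a large cyclic group, which makes the
Verlinde coefficients integral and non-negative. The gluing is modelled on the double of the
affine group of a finite field. See \cite{CGR} for the modular data of doubles, and \cite{Cu}
for other extensions of Fourier matrices by abelian groups.

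\begin{lem}\label{l:seed}
There are matrices $S',T'$, indexed by a finite set $\{*\}\sqcup I$, with the following
properties.
\begin{enumerate}
\item $S'$ is rational, symmetric and orthogonal, and $T'$ is diagonal.
\item $(S'T')^3=T'^{\,6}=1$, and $\langle S',T'\rangle$ is infinite.
\item $T'_{**}=1$, $S'_{**}=0$, and $y_i:=S'_{*i}>0$ for all $i\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two unitary representations of $E_6$. The number $\beta=(5+3\zeta_6)/7$ has modulus
$1$ and is not a root of unity. Let $V_1$ have orthonormal basis $f_j$, $j\in\Z_6$, and set
\[
tf_j=f_{j+1},\qquad sf_j=\alpha_jf_{j+3},\qquad
(\alpha_0,\dots,\alpha_5)=(1,\beta,\beta,1,\beta^{-1},\beta^{-1}).
\]
The relations $s^2=(st)^3=1$ hold because $\alpha_j\alpha_{j+3}=1$ and
$\alpha_j\alpha_{j+2}\alpha_{j+4}=1$. The element $t^3s$ has eigenvalue $\beta$, so it has
infinite order.

Let $V_2$ be the permutation representation on the vectors of order $6$ in $\Z_6^2$, taken up
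to sign. Its basis vector $x=\pm(1,0)$ is fixed by $t$. The vector $y=sx$ is orthogonal to $x$,
and its $t$-orbit consists of six distinct basis vectors. So $y$ has a non-zero component in
each of the six eigenspaces of $t$.

Let $J$ be the antilinear involution of $V_1\oplus V_2$ given on the bases by
$f_j\mapsto f_{-j}$ and $\pm(a,b)\mapsto\pm(-a,b)$. It commutes with $s$ and inverts $t$, so it
preserves each eigenspace of $t$. The $J$-fixed vectors in the $\Q(\zeta_6)$-span of the bases
therefore form a $\Q$-structure on $V_1\oplus V_2$. This $\Q$-structure contains $x$, is stable
under $s$, and is spanned by eigenvectors of $t$. The inner product is rational on it.

Now let $V'=(V_1\oplus V_2)^{\oplus4}$, with $x$ and $y$ in the first copy. By the four-square
theorem, the sum of four copies of a positive definite rational quadratic form has a rational
orthonormal basis. Choose such a basis in each eigenspace of $t$ on $V'$. After a rational
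reflection of the fixed space of $t$, we may assume that $x$ is a basis vector. We give it the
label $*$.

Rational orthogonal matrices are dense in the real orthogonal group. So we may rotate the
remaining basis vectors within each eigenspace until none is orthogonal to $y$. After changing
signs, their inner products with $y$ are positive. Let $S'$ and $T'$ be the matrices of $s$ and
$t$ in this basis. The matrix $S'$ is symmetric because it is orthogonal with square $1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $m\ge2$ be an integer to be chosen later, and set
\[
Q=m^2,\qquad n=Q-1,\qquad\eta=\zeta_n .
\]
The double of $\Z_n$ has modular data indexed by $\Z_n^2$, namely
\[
S''_{(a,u),(b,v)}=\frac{\eta^{-av-bu}}{n},\qquad T''_{(a,u),(a,u)}=\eta^{au}.
\]
Let $\Pi=\Z_n^2\sqcup\{*\}\sqcup I$, with distinguished element $(0,0)$, and let $e_X$ be the
standard basis of $\mathbb{C}^\Pi$. The unit vector $z=n^{-1/2}\sum_ue_{(0,u)}$ is fixed by
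$S''$ and $T''$. Let $O$ be the real reflection that fixes $\{z,e_*\}^\perp$ pointwise and
satisfies
\[
Oz=\frac{z+\sqrt n\,e_*}{m},\qquad Oe_*=\frac{\sqrt n\,z-e_*}{m}.
\]
Define
\[
S=O(S''\oplus S')O,\qquad T=T''\oplus T'.
\]
The reflection $O$ commutes with $T$. Hence $S$ is symmetric and unitary, $(ST)^3=S^2$, and
$\langle S,T\rangle$ maps onto the infinite group $\langle S',T'\rangle$. The order of $T$ is
$\mathrm{lcm}(n,6)$.

We have $Oe_{(0,u)}=e_{(0,u)}+n^{-1/2}(Oz-z)$. The entries of $S$ are therefore as follows,
where $a,b\ne0$ and $i,l\in I$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &(0,v)&(b,v)&*&l\\\hline
(0,u)&1/(nQ)&\eta^{-bu}/n&1/Q&y_l/m\\
(a,u)&\eta^{-av}/n&\eta^{-av-bu}/n&0&0\\
{*}&1/Q&0&n/Q&-y_l/m\\
i&y_i/m&0&-y_i/m&S'_{il}
\end{array}
\]
In particular, the row $(0,0)$ is positive. The quantum dimensions of the four types of label
are $1$, $Q$, $n$ and $nmy_i$.

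The table shows that for $c$ prime to $6n$, the automorphism $\sigma_c$ sends the row $(a,u)$ to
the row $(ca,cu)$, for every $a\in\Z_n$. It fixes the rows labelled by $\{*\}\sqcup I$. Since
$T'^{\,6}=1$ and $c^2\equiv1\pmod6$, Galois symmetry holds.

It remains to compute the Verlinde coefficients. Complex conjugation permutes the rows of $S$,
so it is enough to consider the symmetric expressions
\[
N_{XYW}=\sum_{Z\in\Pi}\frac{S_{XZ}S_{YZ}S_{WZ}}{S_{0Z}}.
\]
Entrywise multiplication by $(S_{(0,u),Z}/S_{0Z})_Z$ also permutes the rows of $S$. By
unitarity, $N_{XYW}\in\{0,1\}$ whenever one of the three labels is of the form $(0,u)$.

For the other triples, let $a,a',a''\ne0$, let $Y,W\in\{*\}\sqcup I$, and let $i,j,k\in I$.
The orthogonality of $S'$ gives
\[
\sum_{l\in I}y_l^2=1,\qquad\sum_{l\in I}S'_{il}y_l=0,\qquad
\sum_{l\in I}S'_{il}S'_{jl}=\delta_{ij}-y_iy_j .
\]
Using these identities and $Q=n+1=m^2$, we read off from the table:
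\begin{align*}
N_{(a,u),Y,W}&=0,\\
N_{(a,u),(a',u'),*}&=\delta_{a+a',0},\\
N_{(a,u),(a',u'),i}&=\delta_{a+a',0}\,my_i,\\
N_{(a,u),(a',u'),(a'',u'')}&=\delta_{a+a'+a'',0}\,(1+\delta_{u+u'+u'',0}),\\
N_{***}&=n-1,\\
N_{**i}&=0,\\
N_{*ij}&=m^2y_iy_j-\delta_{ij},\\
N_{ijk}&=m\Bigl((m^2-2)\,y_iy_jy_k+\sum_{l\in I}\frac{S'_{il}S'_{jl}S'_{kl}}{y_l}\Bigr).
\end{align*}
The numbers $y_i$ and $S'_{ij}$ are rational and independent of $m$, and $y_i>0$. So if $m$ is
sufficiently large and sufficiently divisible, then all of these coefficients are non-negative
integers, and all quantum dimensions are integers.
\end{proof}

\begin{remark}
These data satisfy every hypothesis of \cite[Theorem 2(b)]{CG2} except the commutation
relation (i) of that theorem. So, for axiomatic modular data, that relation cannot be omitted.
By \cite{NS}, they are not the modular data of any modular category.
\end{remark}

\end{document}
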